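# A short proof of the spectral skeleton theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of W. Zhang's two structure theorems for graphs of maximum spectral radius that avoid a finite family of graphs. The known proof uses spectral stability, Simonovits's lemma on symmetric subgraphs, and an iterative symmetrization procedure. We use none of these. The main ingredients are a set-pair count, which shows that almost every vertex can be cloned, and a depth-first search forest. The only extremal results quoted are the classical Erdős–Stone–Simonovits theorem and its stability version.

## 1. Introduction

Throughout, $\mathcal F$ is a fixed finite family of graphs, and
$$r+1=\min_{F\in\mathcal F}\chi(F)\ge 3,\qquad t=\max_{F\in\mathcal F}|V(F)|,\qquad \pi=1-\frac1r .$$
Let $\mathrm{SPEX}(n,\mathcal F)$ be the set of $\mathcal F$-free graphs on $n$ vertices with the largest adjacency spectral radius. We write $\vee$ for the join, $P_t$ for the path on $t$ vertices, and $tK_2$ for the matching with $t$ edges. The $r$-partite Turán graph is $T(n,r)$, and $T(0,0)$ has no vertices. Let $q\ge1$ be the least integer such that $\overline{K_q}\vee T(rt,r)$ contains a member of $\mathcal F$.

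We prove both main theorems of Zhang [13, Theorems 1.4 and 1.5].

**Theorem A.** *Suppose that each of $P_t\vee T(t(r-1),r-1)$ and $tK_2\vee tK_2\vee T(t(r-2),r-2)$ contains a member of $\mathcal F$. There is a constant $M$ such that, for large $n$, every $G\in\mathrm{SPEX}(n,\mathcal F)$ has a partition $V(G)=S_1\cup\dots\cup S_r$ in which:*

1. *$|S_i|=n/r+o(n)$ for every $i$;*
2. *for every $i\ge2$, all but at most $M$ vertices $v\in S_i$ satisfy $N(v)=V(G)\setminus S_i$.*

**Theorem B.** *Suppose that $tK_2\vee T(t(r-1),r-1)$ contains a member of $\mathcal F$. There is a constant $M$ such that, for large $n$, every $G\in\mathrm{SPEX}(n,\mathcal F)$ has a partition $V(G)=W\cup S_1\cup\dots\cup S_r$ in which:*

1. *$|W|=q-1$, and the sizes of the $S_i$ differ by at most one;*
2. *for every $i$, all but at most $M$ vertices $v\in S_i$ satisfy $N(v)=V(G)\setminus S_i$.*

Zhang states part 1 of Theorem A as $|S_i|\to\infty$. A closing remark sharpens it to $|S_i|=n/r+O(1)$.

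### Previous work

These theorems are spectral analogues of results of Simonovits [11]. The only proof I know is the one in [13]. Fang, Goryainov, Krotov, Lin and Zhai [6] quote Theorem B and use it to show that, for many families, spectral extremal graphs also have the maximum number of edges.

The proof in [13] starts from Nikiforov's spectral stability theorem [8] and passes through thirteen lemmas in its Sections 3 and 4. It cleans the stability partition twice. It then imports Simonovits's lemma that large $P_t$-free graphs contain many symmetric subgraphs of bounded order. An iteration turns symmetry inside one class into symmetry in the whole graph.

### What is new

The contribution is the proof, which makes four changes.

- A single set-pair count (Lemma 2) replaces the iteration and the subsequent arguments about largest symmetric sets.
- Symmetric subgraphs are not needed. The bottom two levels of a depth-first search forest suffice (Section 4).
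- Sampling from the Perron vector shows that it is nearly constant (Lemma 3). This gives the approximate structure, the minimum degree and the lower bound on the entries in one pass.
- One identity between two Perron vectors balances the parts in Theorem B. It replaces the switching lemma [13, Lemma 2.3] and the accompanying estimates.

The underlying devices are known. Lemma 1 is a form of Zykov symmetrization [14]. Such replacements are also used in [13], as are bounds like Lemma 4(b),(c). Lemma 2 is a Bollobás-type inequality [1], proved with a random subset in the manner of Tuza [12]; see [2] for set pairs in the study of saturated graphs. The count in Lemma 4(b) follows Kővári, Sós and Turán [7]. The double eigenvector technique is due to Rowlinson [9].

### Tools and conventions

Besides the Perron–Frobenius theorem and the Rayleigh principle, we use two classical results.

- **Erdős–Stone–Simonovits** [4, 5]. An $\mathcal F$-free graph on $m$ vertices has at most $(\pi+o(1))\binom m2$ edges.
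- **Stability** [3, 10]. An $\mathcal F$-free graph with $n$ vertices and $\pi n^2/2-o(n^2)$ edges can be turned into $T(n,r)$ by adding and deleting $o(n^2)$ edges.

Let $n$ be large and let $G\in\mathrm{SPEX}(n,\mathcal F)$ have vertex set $V$, adjacency matrix $A$ and spectral radius $\rho$. All $O(\cdot)$ and $o(\cdot)$ bounds depend only on $\mathcal F$. The *non-neighbours* of $v$ are the vertices of $V\setminus N(v)$.

Write $x(S)=\sum_{v\in S}x_v$. Fix a vector $x\ge0$ with $Ax=\rho x$ and $x(V)=n$. Since $T(n,r)$ is $\mathcal F$-free and $\rho x_v=x(N(v))\le n$, we have
$$\rho\ge \pi n-1\ge n/3,\qquad x_v\le3\quad\text{for all }v. \tag{1}$$

Sections 2 and 3 need no further hypothesis on $\mathcal F$.

## 2. Rich sets

Call $R\subseteq V$ *rich* if every set of at most $t$ vertices of $R$ has at least $t$ common neighbours in $G$. Call a vertex $v$ *clonable* if $N(v)$ is rich.

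**Lemma 1.** *Let $R$ be rich and $u\notin R$. The graph $G'$ obtained by changing the neighbourhood of $u$ to $R$ is $\mathcal F$-free. Moreover, $x(R)\le x(N(u))$. If equality holds and $x_u>0$, then $R=N(u)$.*

*Proof.* A copy $F$ of a member of $\mathcal F$ in $G'$ must use $u$. The neighbours of $u$ in $F$ have $t$ common neighbours in $G$, and one of these lies outside $V(F)\setminus\{u\}$. Using it in place of $u$ gives a copy of $F$ in $G$, a contradiction.

Suppose that $x(R)\ge x(N(u))$, and let $A'$ be the adjacency matrix of $G'$. Then
$$x^{\mathsf T}A'x-x^{\mathsf T}Ax=2x_u\big(x(R)-x(N(u))\big)\ge0.$$
The spectral radius of $G'$ is at most $\rho$, so the Rayleigh principle forces $A'x=\rho x=Ax$. Coordinate $u$ gives $x(R)=x(N(u))$. Any coordinate in $R\,\triangle\,N(u)$ gives $x_u=0$. ∎

**Lemma 2.** *Let $I,Y\subseteq V$, and suppose that $N(v)\subseteq Y$ and $|Y\setminus N(v)|\le D$ for every $v\in I$. Then all but at most $t2^{t+D}$ vertices of $I$ are clonable.*

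*Proof.* For each non-clonable $v\in I$, fix a set $B_v\subseteq N(v)$ of size at most $t$ with fewer than $t$ common neighbours. Let $X$ be a uniformly random subset of $Y$. Say that such a $v$ is *caught* if $B_v\subseteq X\subseteq N(v)$. This has probability at least $2^{-t-D}$.

If $v$ is caught, then every caught vertex is a common neighbour of $B_v$. So for every $X$, fewer than $t$ vertices are caught. Taking expectations gives the bound. ∎

## 3. The partition

**Lemma 3.**

(a) *There are disjoint sets $U_1,\dots,U_r$, each of size $n/r+o(n)$, such that $|N(v)\,\triangle\,(V\setminus U_i)|=o(n)$ for all $v\in U_i$.*

(b) *Every vertex $v$ has at most $n/r+o(n)$ non-neighbours and satisfies $x_v\ge1/2$.*

*Proof.* Draw $m=\lfloor n^{1/3}\rfloor$ vertices independently, choosing $v$ with probability $x_v/n\le3/n$. Two given draws are adjacent with probability $x^{\mathsf T}Ax/n^2$. With probability $1-o(1)$ all the draws are distinct, and then they span at most $(\pi+o(1))\binom m2$ edges. Taking the expected proportion of adjacent pairs gives
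$$\pi+o(1)\ \ge\ \frac{x^{\mathsf T}Ax}{n^2}\ =\ \frac\rho n\Big(1+\frac1n\sum_v(x_v-1)^2\Big).$$
By (1), it follows that $\rho=\pi n+o(n)$ and $\sum_v(x_v-1)^2=o(n)$. Cauchy–Schwarz now gives
$$x(S)=|S|+o(n)\qquad\text{uniformly for }S\subseteq V. \tag{2}$$

In particular $|N(v)|=\rho x_v+o(n)$. Summing over $v$ gives $2e(G)=\pi n^2+o(n^2)$. By stability, $G$ differs from a copy of $T(n,r)$ in at most $\eta n^2$ pairs, where $\eta=o(1)$. Discard the at most $2\sqrt\eta\,n$ vertices that lie in more than $\sqrt\eta\,n$ of these pairs. What remains of the $r$ classes satisfies (a).

For any $v$, the set $(U_2\cup\dots\cup U_r)\setminus\{v\}$ is rich, because each of its vertices misses only $o(n)$ vertices of $U_1$. Lemma 1 and (2) give $\rho x_v=x(N(v))\ge\pi n-o(n)$. Hence $x_v\ge1-o(1)$ and $|N(v)|\ge\pi n-o(n)$. ∎

If $u$ and $v$ are non-adjacent and clonable, Lemma 1 gives both $x(N(v))\le x(N(u))$ and the reverse inequality. Since $x_u>0$, the equality case applies. Thus
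$$\text{non-adjacent clonable vertices have the same neighbourhood.} \tag{3}$$

**Lemma 4.** *There is a partition $V=V_0\cup V_1\cup\dots\cup V_r$ such that the following hold for $1\le i\le r$, where $R_i=V\setminus(V_0\cup V_i)$.*

(a) *Every set of at most $2rt$ vertices of $R_i$ has at least $t$ common neighbours in $V_i$.*

(b) *$|V_i|=n/r+o(n)$ and $|V_0|=O(1)$.*

(c) *A vertex of $V_i$ with $d$ neighbours in $V_i$ has $O(d+1)$ non-neighbours outside $V_i$.*

*Proof.* Put $\varepsilon=1/(5r^2t)$. Let $V_i$ consist of the vertices with at most $\varepsilon n$ neighbours in $U_i$, and let $V_0$ consist of the vertices in none of these sets.

By Lemma 3(a), $U_i\subseteq V_i$. By Lemma 3(b), a vertex of $V_i$ has at most $2\varepsilon n$ non-neighbours outside $U_i$. As $3\varepsilon<1/r$, the sets $V_i$ are disjoint, and so $|V_i|=n/r+o(n)$. Also, any set of at most $2rt$ vertices of $R_i$ has at least $|U_i|-4rt\varepsilon n\ge t$ common neighbours in $U_i$. This proves (a).

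To bound $|V_0|$, draw $t$ vertices uniformly and independently from each $U_i$. Let $E$ be the event that they are distinct and that any two from different sets $U_i$ are adjacent. By Lemma 3(a), $E$ has probability $1-o(1)$. When $E$ holds, the drawn vertices have fewer than $t$ common neighbours, since $T((r+1)t,r+1)$ contains a member of $\mathcal F$. For each $w\in V_0$, the probability that $E$ holds and $w$ is a common neighbour is at least $\varepsilon^{rt}-o(1)$. Thus $|V_0|(\varepsilon^{rt}-o(1))\le t$, proving (b).

Finally, $R_i$ is rich by (a). For $v$ as in (c), Lemma 1 and the bounds $1/2\le x_w\le3$ give
$$\tfrac12|R_i\setminus N(v)|\le x(R_i\setminus N(v))\le x(N(v)\setminus R_i)\le3(d+|V_0|).$$
Together with (b), this proves (c). ∎

Applying (a) to one new class at a time gives the following.

**Extension rule.** *If a subgraph $H$ has at most $2kt$ vertices and lies in the union of $k$ of the classes $V_1,\dots,V_r$, then $G$ contains $H\vee T(t(r-k),r-k)$.*

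The next lemma reduces part 2 of both theorems to finding bounded vertex covers. A *vertex cover* is a set of vertices meeting every edge.

**Lemma 5.** *Suppose that $G[V_i]$ has a vertex cover $C$ of size $O(1)$, where $i\ge1$. Then there are sets $S_i$ and $Z_i\subseteq S_i\cap V_i$ such that*
$$|V_i\setminus Z_i|=O(1),\qquad |S_i\setminus Z_i|=O(1),\qquad N(v)=V\setminus S_i\quad\text{for all }v\in Z_i.$$
*The sets $S_i$ obtained for different indices are disjoint.*

*Proof.* The set $I=V_i\setminus C$ is independent, and its vertices have at most $|C|$ neighbours in $V_i$. By Lemma 4(c), each has $O(1)$ non-neighbours in $Y=V\setminus I$. By Lemma 2, the set $Z_i$ of clonable vertices of $I$ satisfies $|I\setminus Z_i|=O(1)$.

By (3), the vertices of $Z_i$ all have the same neighbourhood. Let $S_i$ be its complement. Then $I\subseteq S_i$ and $|S_i\setminus I|=O(1)$, as required.

For $i\ne j$, a vertex of $S_i\cap S_j$ would have no neighbour in $Z_i\cup Z_j$. This set has size $2n/r+o(n)$, contrary to Lemma 3(b). ∎

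## 4. Proof of Theorem A

It suffices to show that, after relabelling, each of $G[V_2],\dots,G[V_r]$ has a vertex cover of size $O(1)$. We then take $S_2,\dots,S_r$ from Lemma 5 and let $S_1$ consist of all remaining vertices. We may therefore assume that some class, say $V_1$, has no vertex cover of size at most $t^2$.

Take a depth-first search forest of $G[V_1]$. This is a rooted spanning forest in which every edge of $G[V_1]$ joins a vertex to one of its ancestors. We count each vertex as its own ancestor. By the extension rule, $G[V_1]$ contains no $P_t$, so every vertex has fewer than $t$ ancestors.

A *leaf* is a vertex without children. A *twig* is a non-leaf all of whose children are leaves. The leaves are pairwise non-adjacent, so the non-leaves form a vertex cover, and there are more than $t^2$ of them. Every non-leaf is an ancestor of a twig. Hence there are more than $t$ twigs.

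At most one twig has a clonable child. Indeed, let $v$ and $v'$ be children of different twigs $p$ and $p'$. They are non-adjacent, and $p\in N(v)\setminus N(v')$. By (3), they are not both clonable. So we can choose $t$ twigs with no clonable child.

Let $p$ be a chosen twig, and let $Y$ consist of $V\setminus V_1$ and the ancestors of $p$. Every child $v$ of $p$ has $N(v)\subseteq Y$ and has fewer than $t$ neighbours in $V_1$. Lemma 4(c) gives $|Y\setminus N(v)|=O(1)$. By Lemma 2, $p$ has only $O(1)$ children, and hence only $O(1)$ neighbours in $V_1$.

Match each chosen twig to one of its children. This gives a copy of $tK_2$ whose vertices each have $O(1)$ neighbours in $V_1$. By Lemma 4(c), there is a set $B$ of size $O(1)$ such that these $2t$ vertices are adjacent to every vertex outside $V_1\cup B$.

Let $i\ge2$. If $G[V_i\setminus B]$ contained $tK_2$, the extension rule would give $tK_2\vee tK_2\vee T(t(r-2),r-2)$ in $G$, which is impossible. So a maximal matching of $G[V_i\setminus B]$ has fewer than $t$ edges. Its vertices, together with $B\cap V_i$, form a vertex cover of $G[V_i]$ of size $O(1)$. ∎

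## 5. Proof of Theorem B

By the extension rule, no $G[V_i]$ with $i\ge1$ contains $tK_2$, so each has a vertex cover of size less than $2t$. Take $S_i$ and $Z_i$ from Lemma 5, and put
$$W=V\setminus\bigcup_iS_i,\qquad Z=\bigcup_iZ_i,\qquad n_i=|S_i|.$$
Then part 2 holds, $|V\setminus Z|=O(1)$, and $n_i=n/r+o(n)$. Each $S_i$ spans $O(1)$ edges, since these edges avoid $Z_i$.

**The size of $W$.** The sets $W,Z_1,\dots,Z_r$ are completely joined to one another, so $|W|\le q-1$.

Suppose that $|W|\le q-2$, and pick $u\in Z_1$. Let $K$ be the complete multipartite graph with parts $W\cup\{u\}$, $S_1\setminus\{u\}$, $S_2,\dots,S_r$. It is $\mathcal F$-free by the definition of $q$, since a member of $\mathcal F$ would use at most $t$ vertices of each part. Passing from $G$ to $K$ adds at least $n_1-1$ edges and deletes $O(1)$ edges. All entries of $x$ lie in $[1/2,3]$, so the Rayleigh quotient of $x$ strictly increases. This contradicts the choice of $G$. Thus $|W|=q-1$.

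**Balance.** The vector $x$ has a constant value $a_i$ on $Z_i$, and
$$\rho a_i=n-x(S_i). \tag{4}$$
For each of the $O(1)$ vertices $v\in S_i\setminus Z_i$, the sets $N(v)$ and $V\setminus S_i$ agree on $Z$. Hence $\rho(x_v-a_i)=O(1)$ by (1). It follows that $x(S_i)=n_ia_i+O(1/n)$, and (4) gives
$$a_i=\frac n{\rho+n_i}+O(n^{-2}). \tag{5}$$

Suppose that, say, $n_1\ge n_2+2$. Pick $u\in Z_1$ and change its neighbourhood to $V\setminus(S_2\cup\{u\})$. This set is rich, since it is completely joined to $Z_2$. So the new graph $G'$ is $\mathcal F$-free by Lemma 1.

Let $A'$ and $\rho'$ be the adjacency matrix and spectral radius of $G'$. Choose $y\ge0$ with $A'y=\rho'y$ and $y(V)=n$. The minimum degree of $G'$ is at least $n/3$, so $\rho'\ge n/3$ and $y_v\le3$ for all $v$. Moreover, $G'$ has the same form as $G$, with $u$ moved from $S_1$ and $Z_1$ to $S_2$ and $Z_2$. Therefore (4) and (5) hold for $G'$ with its new parts. Write $b_i$ for the corresponding values of $y$.

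Since $n_1-n_2\ge2$ and $n_1-1\ge n_2+1$, and the denominators in (5) are at most $2n$, we obtain
$$a_2-a_1\ge\frac1{2n}-O(n^{-2}),\qquad b_2-b_1\ge-O(n^{-2}),\qquad b_2\ge\frac12-o(1).$$
The vertex $u$ has gained the neighbours $S_1\setminus\{u\}$ and lost the neighbours $S_2$. Using $x_u=a_1$, $y_u=b_2$, and (4) for both graphs, we get
$$
\begin{aligned}
(\rho'-\rho)\,x^{\mathsf T}y&=x^{\mathsf T}(A'-A)y\\
&=a_1\big(y(S_1\setminus\{u\})-y(S_2)\big)+b_2\big(x(S_1\setminus\{u\})-x(S_2)\big)\\
&=a_1\big(\rho'(b_2-b_1)+b_2\big)+b_2\big(\rho(a_2-a_1)-a_1\big)\\
&=\rho'a_1(b_2-b_1)+\rho\,b_2(a_2-a_1)\\
&\ge\tfrac1{12}-o(1)>0 .
\end{aligned}
$$
As $x^{\mathsf T}y\ge0$, this gives $\rho'>\rho$, a contradiction. So the $n_i$ differ by at most one. ∎

## 6. Two by-products

Neither remark is needed above.

**Minimum degree and connectivity.** We may choose $x$ to be supported on one component of $G$. Lemma 3(b) says that $x$ is positive everywhere, so $G$ is connected. It also gives minimum degree at least $\pi n-o(n)$. This recovers [13, Lemma 1.3].

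**In Theorem A, $|S_i|=n/r+O(1)$.** Write $d_i(v)=|N(v)\cap V_i|$. A depth-first search forest shows that each $G[V_i]$, $i\ge1$, has at most $tn$ edges and has a vertex $w$ with $d_i(w)<t$. For any $j\ge1$, Lemma 1 applied to $R_j\setminus\{w\}$ gives
$$x(R_j)\le x(N(w))+3\le x(R_i)+O(1).$$
So the numbers $x(R_i)$ agree up to $O(1)$. Hence $x(V_i)=n/r+O(1)$ and $x(R_i)=\pi n+O(1)$.

For every $v\in V_i$, Lemma 1 and (1) give
$$0\le\rho x_v-x(R_i)\le3\big(d_i(v)+|V_0|\big).$$
Summing over $V_i$ gives $\rho\,x(V_i)=|V_i|\,x(R_i)+O(n)$. Thus $|V_i|=\rho/(r-1)+O(1)$ for every $i\ge1$. These sizes sum to $n-O(1)$, so each is $n/r+O(1)$. Finally, $|S_i|=|V_i|+O(1)$ by construction.
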